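# Reactive Randomized Synthesis with Diversity Constraints Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control improvisation synthesizes systems that meet a specification while behaving randomly. Its labelled quantitative form (LQCI), due to Gittis, Vin and Fremont, bounds the expected cost of a trace and requires its label to be unpredictable. They left open the reactive case, where an adversary supplies part of the trace. For specifications given by deterministic finite automata, labels alone and an adversary alone can each be handled in polynomial time. We prove that together they make the problem EXPTIME-complete. This holds although plays have polynomial length, there are no chance moves, and there are only 20 labels. Unlimited preprocessing does not help: some feasible instances have no polynomial-size improviser unless EXPTIME ⊆ P/poly. It also follows that multi-objective reachability in acyclic games is EXPTIME-complete for a fixed number of objectives. On the positive side, we give an exact polynomial-time scheme for costs without labels, and a fully polynomial approximation scheme for any fixed number of labels.

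## 1 Introduction

A patrolling robot or a protocol fuzzer must be correct, but it should also be hard to predict. *Control improvisation* (CI) [8] makes this part of the specification. It asks for a randomized algorithm, an *improviser*, whose output always satisfies a hard constraint, usually satisfies a soft constraint, and is never too likely to be any one trace.

The framework has grown in two directions. *Reactive* CI [9] lets an adversary choose some of the symbols. Fremont and Seshia solved it in polynomial time for deterministic finite automata (DFAs) and in polynomial space for temporal logics, matching ordinary synthesis over a finite window. An entropy-based variant covers stochastic games [19]. *Labelled quantitative* CI (LQCI) [10] has no adversary, but bounds an expected cost and requires diversity of a *label*, such as the charging station a robot uses. It too takes polynomial time when DFAs output the costs and labels.

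Gittis, Vin and Fremont [10] name the reactive version of LQCI as an open direction. It is the version a security robot needs, since its opponent acts as well as watches. One might expect the two polynomial-time algorithms to combine. At worst one might expect PSPACE, the usual complexity of perfect-information games with polynomially many moves.

We show that reactive LQCI is EXPTIME-complete. Hardness needs only 20 labels and the requirement that no label have probability above $1/2$. So feasibility provably cannot be decided in polynomial time, and it cannot be decided in polynomial space unless PSPACE = EXPTIME. We also locate the source of the difficulty: it disappears if there is just one label, or if the number of labels is fixed and small errors are allowed.

The closest earlier work on lower bounds concerns multi-objective stochastic games. Chen et al. [6] proved PSPACE-hardness with a growing number of objectives, and undecidability for deterministic strategies. Later work gave decidability results for two objectives [3] and approximation algorithms [2]. For randomized strategies, PSPACE-hardness is the best published bound we know of (see [11]). We determine the exact complexity of the acyclic case, with a fixed number of objectives.

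Several of our tools are borrowed. Sets of achievable payoffs are combined by hulls and intersections as in [6], and exact payoffs are studied in [5]. Piecewise affine maps are known to simulate machines [14]. Repeated squaring of a relation goes back to Savitch [18]; short linear formulas for doubly exponential constants appear in [7], and succinct linear programs were shown PSPACE-hard in [16]. We also use the Cayley trick [12] and the standard lifting of a line to a parabola. Our main new step is a convex relation in *fixed dimension* whose iterates follow an exponential-space computation exactly (Lemma 4). We then realize its iterates in a game without chance.

Our contributions are:

- The reactive LQCI problem (Sec. 2) and a characterization of its feasible instances (Sec. 3);
- EXPTIME-completeness, a lower bound on improviser size, and the consequence for acyclic games (Sec. 4);
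- An exact polynomial-time scheme for a single label (Sec. 5);
- A fully polynomial approximation scheme for a fixed number of labels (Sec. 6).

Sec. 7 lists the remaining questions. Complete proofs are in the Appendix.

## 2 Overview and Problem Definition

### 2.1 Motivating Example

Suppose a delivery robot can reach three charging stations through three corridors. Each corridor leads to a different pair of stations. Once the robot has entered a corridor, an adversary may block either exit. We label a route by the station used, and want no station to have probability above $\rho$.

Without the adversary, $\rho=1/3$ is possible. With it, each corridor counts in full against both of its stations. The three worst-case probabilities then sum to 2, so the best bound is $\rho=2/3$.

Each of these worst cases comes from a different adversary, and one decision of the robot affects several of them. We therefore cannot optimize each label separately, as the greedy construction of [10] does. Nor can we summarize a position by one number, as in [9]. The robot must carry a vector of obligations and divide it among its options at each move.

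### 2.2 Problem Definition

We use the alphabet $\Sigma=\{0,1\}$ and words of one fixed length. Larger alphabets and shorter words are handled by binary encoding and padding.

**Definition 1.** A *reactive LQCI instance* $\mathcal C$ consists of:

- a length $n$ in unary, and an assignment of each of the $n$ turns to the *system* or the *adversary*;
- a DFA $\mathcal H$, the hard specification;
- a DFA $L$ whose states carry labels in $\{1,\dots,k\}$, a word having the label of its last state;
- a DFA $\mathcal K$ with nonnegative integer weights on transitions and states, where the cost $\mathcal K(w)$ is the total weight of the transitions taken plus the weight of the last state;
- rationals $c\ge 0$, $0\le\lambda\le\rho\le1$, and $0\le\alpha_i\le\beta_i\le1$ for each label $i$.

Weights and rationals are in binary. The cost is *terminal* if all transition weights are zero.

Let $I$ be the set of words of length $n$ accepted by $\mathcal H$, and $I_i$ those with label $i$. A *history* is a word of length at most $n$. A *strategy* $\sigma$ gives a distribution over $\Sigma$ at each history where the system moves. An *adversary* $\tau$ gives a symbol at each history where the adversary moves. A word is *consistent* with $\tau$ if it follows $\tau$ on the adversary's turns. Together $\sigma$ and $\tau$ define a distribution $P_\tau$ over $\Sigma^n$.

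**Definition 2.** A strategy is *improvising* if the following hold for every adversary $\tau$:

1. **Hard Constraint:** $P_\tau(I)=1$.
2. **Cost Constraint:** $E_\tau[\mathcal K]\le c$.
3. **Randomness over Labels:** $\lambda\le P_\tau(I_i)\le\rho$ for all $i$.
4. **Randomness over Words:** $\alpha_iP_\tau(I_i)\le P_\tau(w)\le\beta_iP_\tau(I_i)$ for all $i$ and all $w\in I_i$ consistent with $\tau$.

The instance is *feasible* if such a strategy exists. An *improviser* is a probabilistic algorithm that, given a history, samples the next move of a fixed improvising strategy. A *polynomial-time improvisation scheme* decides feasibility in polynomial time and, for feasible instances, returns an improviser with polynomial expected running time.

If the adversary has no turns, this is LQCI. With one label, $\alpha_1=0$ and terminal costs in $\{0,1\}$, it is reactive CI. A randomized adversary is a mixture of deterministic ones, so all constraints except the lower bound in (4) extend to randomized adversaries. We call constraint (4) *void* when every $\alpha_i=0$ and every $\beta_i=1$.

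## 3 Feasibility Conditions and Strategy Profiles

We first remove the quantifier over adversaries. Following the sequence form of [15], let the *mass* $m(h)$ be the product of the probabilities that $\sigma$ gives to the system's moves in $h$. Then $P_\tau(w)=m(w)$ for each $w$ consistent with $\tau$.

The *profile* of $\sigma$ at $h$ consists of $m(h)$ and the following quantities:

- $lo_i(h)$ and $hi_i(h)$, the least and greatest mass that an adversary can steer into $I_i$ below $h$;
- $lo^\circ_i(h)$ and $hi^\circ_i(h)$, the same for words not extending $h$, over adversaries consistent with $h$;
- $\kappa(h)$, the greatest mass-weighted cost incurred after $h$.

Write $\mathrm{wt}(h,a)$ for the weight of the transition of $\mathcal K$ on reading $a$ after $h$, and $\bar a$ for $1-a$. The profile obeys these equations, for each label and each $a\in\Sigma$:

| System's turn at $h$ | Adversary's turn at $h$ |
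|---|---|
| $m(h)=m(h0)+m(h1)$ | $m(ha)=m(h)$ |
| $lo(h)=lo(h0)+lo(h1)$ | $lo(h)=\min_a lo(ha)$ |
| $hi(h)=hi(h0)+hi(h1)$ | $hi(h)=\max_a hi(ha)$ |
| $\kappa(h)=\sum_a[\kappa(ha)+\mathrm{wt}(h,a)m(ha)]$ | $\kappa(h)=\max_a[\kappa(ha)+\mathrm{wt}(h,a)m(ha)]$ |
| $lo^\circ(ha)=lo^\circ(h)+lo(h\bar a)$ | $lo^\circ(ha)=lo^\circ(h)$ |
| $hi^\circ(ha)=hi^\circ(h)+hi(h\bar a)$ | $hi^\circ(ha)=hi^\circ(h)$ |

At the empty history $\varnothing$ we have $m=1$ and $lo^\circ=hi^\circ=0$. At a complete word $w$, both $lo_i(w)$ and $hi_i(w)$ equal $m(w)$ if $w\in I_i$, and $0$ otherwise. Also $\kappa(w)$ is $m(w)$ times the weight of the last state.

**Theorem 1.** *A strategy is improvising if and only if its profile satisfies:*

- *(F1) $m(w)=0$ for all $w\in\Sigma^n\setminus I$;*
- *(F2) $\kappa(\varnothing)\le c$;*
- *(F3) $\lambda\le lo_i(\varnothing)$ and $hi_i(\varnothing)\le\rho$ for all $i$;*
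- *(F4) $\alpha_i(hi_i^\circ(w)+m(w))\le m(w)\le\beta_i(lo_i^\circ(w)+m(w))$ for all $i$ and $w\in I_i$.*

*Feasibility can be decided, and an improviser constructed, in exponential time.*

The algorithm solves a linear program of exponential size. We show next that exponential time is unavoidable.

## 4 Hardness of Exact Reactive LQCI

**Theorem 2.** *For every fixed $k\ge20$, feasibility of reactive LQCI with $k$ labels is EXPTIME-complete. Hardness holds with strictly alternating turns, zero costs, a void word constraint, and $(\lambda,\rho)=(0,1/2)$.*

The proof has two phases. The *gadget construction* shows that label constraints can perform arithmetic on polytopes. The *register construction* uses this arithmetic to run a Turing machine.

### 4.1 The Gadget Construction

A *gadget* is a finite acyclic graph. Each inner vertex has two successors and belongs to one of the players. Each leaf is marked with a vector in $\{-1,1\}^{10}$. A strategy is *exact with value $x$* from a vertex $v$ if the expected mark is $x$ against every adversary. Let $X(v)$ be the set of all such values.

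To obtain labels, we let the adversary pick a coordinate $i$ at the leaf. If the mark there is $y$, the label is $(i,y_i)$. All 20 labels have probability at most $1/2$ against every adversary precisely when the strategy is exact with value $0$.

**Lemma 1.** *At a leaf, $X(v)$ contains just the mark. If $v$ has successors $v_0,v_1$, then $X(v)=X(v_0)\cap X(v_1)$ at an adversary vertex, and $X(v)=\mathrm{conv}(X(v_0)\cup X(v_1))$ at a system vertex.*

**Toy Example.** Use only two coordinates. In one branch the system chooses between $(1,1)$ and $(-1,-1)$. In another it chooses between $(1,-1)$ and $(-1,1)$. The adversary picks the branch. The two diagonals of the square meet only at the origin, so an exact strategy must toss a fair coin in both branches. Thus the adversary can force a random event in a game that has no chance moves.

Forced coin tosses let us add sets. A *polytope circuit* is a list of subsets of $\mathbb R^6$. Each is either one point with dyadic rational coordinates, or is obtained from earlier sets $X,Y$ as $X\cap Y$, $\mathrm{conv}(X\cup Y)$, or $X+Y=\{x+y:x\in X,y\in Y\}$. The last set is the *output*.

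**Lemma 2.** *Given a polytope circuit with output $X$, we can compute in polynomial time a gadget whose root has the set $\{0\}^4\times4^{-s}X$ for some integer $s$.*

It remains to prove that testing whether the output contains the origin is EXPTIME-hard.

### 4.2 The Register Construction

We begin by putting a computation into the form of a shift register.

**Lemma 3.** *Fix a deterministic Turing machine with running time $2^{\mathrm{poly}}$. There are a power of two $q\ge2$ and a function $g:\{0,\dots,q-1\}^3\to\{0,\dots,q-1\}$ with the following property. From an input we can compute in polynomial time a number $N=2^r\ge8$ and digits $a_0,\dots,a_{N-1}$, zero beyond a polynomially long prefix. Extend them by*
$$a_{j+N}=g(a_j,a_{j+1},a_{j+2}).$$
*Then the machine accepts if and only if $a_T=\dots=a_{T+N-1}=0$, where $T=N^2$.*

We store the whole register in one number. Put $B=4q^3$, $\eta=B^{-N}$, and
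$$u_j=q^2a_j+qa_{j+1}+a_{j+2},\qquad x_j=u_j+\sum_{i=1}^{N-3}a_{j+2+i}B^{-i}.$$
We identify each $u\in\{0,\dots,q^3-1\}$ with its three base-$q$ digits. Then $x_j$ lies in $J_{u_j}$, where $J_u=[u,u+q/B]$, and
$$x_{j+1}=Bx_j+e_{u_j},\qquad\text{where } e_u=-Bu+q\,(u\bmod q^2)+\eta B^3g(u).\tag{1}$$
The machine accepts exactly when $x_T=0$.

This update is only piecewise affine, while circuits compute only convex sets. Taking a convex hull allows the pieces to be mixed, which introduces false computations. To detect mixing we add a coordinate $y$, intended to equal $x^2$. Define
$$F_u(x,y)=(Bx+e_u,\;B^2y+2Be_ux+e_u^2),$$
$$R_u=\{(z,F_u(z)):z\in J_u\times[0,q^6]\},\qquad R=\mathrm{conv}\bigcup_uR_u\subseteq\mathbb R^2\times\mathbb R^2 .$$
An honest step multiplies the defect $y-x^2$ by $B^2$. Any mixing makes the new defect strictly smaller than that. A negative defect can therefore never return to zero, and a single test at the end checks the whole computation.

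Let $z_0=(x_0,x_0^2)$. A *chain* is a sequence $z_0,z_1,\dots,z_T$ with $z_T=(0,0)$ and $(z_j,z_{j+1})\in R$ for all $j<T$.

**Lemma 4.** *A chain exists if and only if $x_T=0$. In every chain $z_j=(x_j,x_j^2)$. Moreover, any expression of $(z_j,z_{j+1})$ as a convex combination of one point from each $R_u$ gives weight 1 to $u=u_j$.*

The number $\eta$ has exponentially many bits, and a chain has exponentially many steps. Repeated squaring handles both.

**Lemma 5.** *We can construct in polynomial time a polytope circuit whose output contains the origin if and only if a chain exists.*

Theorem 2 follows from Theorem 1 and Lemmas 1–5.

### 4.3 Consequences

In practice one may accept an expensive construction if the improviser it produces is fast. Our instances rule this out too. Say that a randomized Boolean circuit *implements* $\sigma$ if, at every history where the system moves, its output is within $1/3$ of $\sigma$ in total variation. An improviser with a polynomial-size description and polynomial expected running time yields such a circuit of polynomial size, by truncation.

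**Theorem 3.** *There is a polynomial-time constructible family of feasible instances with 20 labels such that, unless EXPTIME ⊆ P/poly, no polynomial-size circuits implement improvising strategies for them.*

*Proof (Sketch).* The moves of a play can select any time $j<T$ by bisection. By Lemma 4, the system's next choices must then reveal $u_j$. ∎

The gadgets are themselves multi-objective games in the sense of [6].

**Corollary 1.** *Fix $k\ge20$. Consider turn-based stochastic games whose only cycles are loops at sinks, with $k$ target sets and a probability threshold for each. It is EXPTIME-complete to decide whether one randomized strategy reaches every target with at least its threshold probability against all opponents. Hardness holds without probabilistic transitions.*

## 5 Exact Improvisation for a Single Label

Costs by themselves do not cause this blowup. The next theorem extends the DFA algorithm of [9] from Boolean soft constraints to expected costs. It also extends the greedy cost construction of [10] to games.

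**Theorem 4.** *Instances with one label and terminal costs have a polynomial-time improvisation scheme. With weights on transitions, there is a pseudopolynomial scheme.*

*Proof (Sketch).* At each position, the best worst-case cost is a convex piecewise linear function of the incoming mass. Every slope is the cost of some word, so there are few pieces. The system fills the cheapest pieces first, and the adversary takes a pointwise maximum. ∎

## 6 Approximate Reactive LQCI

The reduction in Sec. 4 depends on numbers with exponentially many bits. Allowing a small error removes this dependence. Call a strategy *$\epsilon$-improvising* if it meets the hard constraint exactly, and meets each inequality $a\le b$ of constraints (2)–(4) in the form $a\le(1+\epsilon)b$.

**Theorem 5.** *Suppose $\lambda>0$ or the word constraint is void. There is a deterministic algorithm that, given $\mathcal C$ and a rational $\epsilon\in(0,1]$, either correctly reports that $\mathcal C$ is infeasible or returns an improviser for an $\epsilon$-improvising strategy. The algorithm and the improviser run in (expected) time $(|\mathcal C|/\epsilon)^{O(k)}$. Alternatively, both can run in space polynomial in $|\mathcal C|$ and $\log(1/\epsilon)$, for any number of labels.*

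*Proof (Sketch).* We discard very unlikely moves and round profiles to a geometric grid, as is usual in multi-objective approximation [17]. The profile equations are local and contain no subtraction. So errors grow slowly, and dynamic programming finds a rounded profile. ∎

## 7 Conclusion

We have determined the complexity of LQCI against an adversary for automata specifications. The exact problem is EXPTIME-complete with a fixed number of labels, and feasibility does not guarantee an efficient improviser unless EXPTIME ⊆ P/poly. Efficient synthesis remains possible exactly for one label, and approximately for any fixed number.

We have not optimized the constant 20, and the exact complexity for 2 to 19 labels remains open. Theorem 5 does not cover word constraints when $\lambda=0$, where one may have to condition on extremely unlikely labels. It would also be useful to reduce the exponent $O(k)$.

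## Appendix: Proofs

### Theorem 1 Full Proof

An adversary can act independently in disjoint subtrees. This gives the equations for $lo$, $hi$ and $\kappa$. If $\tau$ is consistent with $h$, then every consistent word not extending $h$ leaves $h$ at a system turn. This gives the equations for $lo^\circ$ and $hi^\circ$.

Hence, for $w\in I_i$, the extremes of $P_\tau(I_i)$ over adversaries consistent with $w$ are $lo_i^\circ(w)+m(w)$ and $hi_i^\circ(w)+m(w)$. Every word is consistent with some adversary. So (F1)–(F4) are constraints (1)–(4) at their worst cases.

Form a linear program with a variable for every profile entry. Keep the equations for $m$, and require $m\ge0$ and (F1)–(F4). Replace "$=$" by "$\le$" in the equations for $lo$ and $lo^\circ$, and by "$\ge$" in those for $hi$, $hi^\circ$ and $\kappa$. Each minimum or maximum becomes two linear inequalities. The profile of an improvising strategy is a solution.

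Conversely, given a solution, play $a$ at $h$ with probability $m(ha)/m(h)$, choosing arbitrarily when $m(h)=0$. This strategy has masses $m$. By induction, its true $lo$ and $lo^\circ$ are at least the variables, and its true $hi$, $hi^\circ$ and $\kappa$ are at most the variables. So it satisfies (F1)–(F4).

The program has size $2^n\,\mathrm{poly}(|\mathcal C|)$, and linear programs can be solved in time polynomial in their size [13]. ∎

### Lemma 1 Full Proof

At an adversary vertex, a strategy is exact with value $x$ if and only if both of its continuations are exact with value $x$.

At a system vertex, a strategy is exact if and only if each continuation played with positive probability is exact. Indeed, if one were not, the adversary could change the overall expectation by changing its behavior in that branch alone. The value is then the weighted average of the continuations' values. All the sets are convex by induction, so these averages make up the hull of the union. ∎

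### Lemma 2 Full Proof

Let $Q=[-1,1]^6$. For $X\subseteq Q$ and a *level* $t\in\{0,\pm\frac12,\pm1\}$, write $X@t=\{(t,t,t,t)\}\times X$. By Lemma 1, we can build the hull of any set of marks, and combine sets by hulls and intersections.

*Levels.* Let $V\subseteq\{-1,1\}^6$ be nonempty, and let $W_t$ be the set of vectors in $\{-1,1\}^4$ with coordinate sum $4t$. Then
$$\mathrm{conv}(V)@t=\mathrm{conv}\big(\{\pm(1,1,1,1)\}\times V\big)\cap\mathrm{conv}(W_t\times V).$$
To see this, note that the hull of a product is the product of the hulls. The only diagonal point with sum $4t$ is $(t,t,t,t)$, and it is the average of $W_t$.

So constant-size gadgets give $Q@t$ and each corner of $Q$ at level $t$. Intersecting two diagonals of $Q$ gives $\{0\}@t$.

*Sums.* For convex $X,Y\subseteq Q$ and $t\in\{0,\pm\frac12\}$,
$$\mathrm{conv}\big(X@(t-\tfrac12)\cup Y@(t+\tfrac12)\big)\cap Q@t=\tfrac12(X+Y)@t,\tag{2}$$
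because only equal weights on the two sets produce level $t$. This also holds if $X$ or $Y$ is empty.

Suppose we have $X@0$ and $Y@0$. Applying (2) with $\{0\}@(-1)$ gives $\frac12X@(-\frac12)$. Applying it with $\{0\}@1$ gives $\frac12Y@\frac12$. A third application gives $\frac14(X+Y)@0$.

*Scales.* Say that a vertex *represents $X$ with exponent* $s\in\mathbb Z$ if its set is $(4^{-s}X)@0$. Given two sets with the same exponent $s$, constantly many new vertices represent their hull or intersection with exponent $s$, or their sum with exponent $s+1$. The set $\{0\}$ is represented with every exponent. Adding it raises an exponent by one, so exponents can always be made equal.

*Points.* A vertex representing $X$ with exponent $s$ also represents $4^jX$ with exponent $s+j$. Twice a signed unit vector is a sum of two corners of $Q$. By base-4 expansion, every dyadic point is therefore a sum of polynomially many points of the form $4^j\cdot(\text{corner})$.

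Each operation raises the largest exponent by at most one, so all exponents are polynomially bounded. Operands are shared rather than copied, so the gadget has polynomial size. ∎

### Lemma 3 Full Proof

Convert the machine to one with a single tape, which starts at cell 2 and never moves left of it. On acceptance it erases the tape and its head disappears. On rejection the head remains forever.

Encode the content of a cell, including the state if the head is there, as a digit below a power of two $q$. The digit 0 means blank with no head. Let $A_s(i)$ be the digit of cell $i$ at time $s$. There is a fixed rule $g$ with $g(0,0,0)=0$ and
$$A_{s+1}(i+1)=g(A_s(i),A_s(i+1),A_s(i+2)).$$
Choose $N=2^r$, with $r$ polynomial, so that the run finishes within $N$ steps and only cells $2,\dots,N-4$ are ever nonzero. Set
$$a_{s(N-1)+i}=A_s(i)\qquad(s\ge0,\ 0\le i\le N-2).\tag{3}$$

Let $j=s(N-1)+i$. For $i\le N-4$ we have $a_{j+N}=A_{s+1}(i+1)$, so the recurrence is the rule above. For $i\in\{N-3,N-2\}$, all four digits in the recurrence are zero. The first $N$ digits are the initial configuration padded with zeros.

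Finally, $T=(N+1)(N-1)+1$. So $a_T,\dots,a_{T+N-1}$ are cells $1,\dots,N-2$ of $A_{N+1}$, followed by two zeros. They all vanish exactly when the machine accepts. ∎

### Lemma 4 Full Proof

First we check (1). The fractional part of $x_j$ is at most $(q-1)/(B-1)\le q/B$, so $x_j\in J_{u_j}$. We have $u_{j+1}=q(u_j\bmod q^2)+a_{j+3}$ and
$$B(x_j-u_j)=a_{j+3}+\sum_{i=1}^{N-4}a_{j+3+i}B^{-i}.$$
The one remaining term of $x_{j+1}$ is $a_{j+N}B^{-(N-3)}=\eta B^3g(u_j)$. This proves (1).

Let $\delta(x,y)=y-x^2$. Expanding the square gives
$$\delta(F_u(z))=B^2\delta(z).\tag{4}$$
By (1) and (4), $F_{u_j}$ maps $(x_j,x_j^2)$ to $(x_{j+1},x_{j+1}^2)$. Also $x_j^2\le q^6$. So if $x_T=0$, these points form a chain.

Now take any $(z,z')\in R$. Since each $R_u$ is convex, we can write
$$(z,z')=\sum_up_u\,(\zeta_u,F_u(\zeta_u))$$
with weights $p_u\ge0$ summing to 1 and $\zeta_u\in J_u\times[0,q^6]$. Let $\xi_u$ and $\xi'_u$ be the first coordinates of $\zeta_u$ and $F_u(\zeta_u)$. The variance identity gives
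$$\delta(z)=\sum_up_u\delta(\zeta_u)+\sum_{u<v}p_up_v(\xi_u-\xi_v)^2,$$
and likewise for $z'$. Using (4),
$$B^2\delta(z)-\delta(z')=\sum_{u<v}p_up_v\left[B^2(\xi_u-\xi_v)^2-(\xi'_u-\xi'_v)^2\right].\tag{5}$$

Distinct intervals $J_u$ are at least $1/2$ apart, so $B|\xi_u-\xi_v|\ge2q^3$. On the other hand,
$$\xi'_u=B(\xi_u-u)+q(u\bmod q^2)+\eta B^3g(u)\in[0,q^3+1].$$
Since $q^3+1<2q^3$, every bracket in (5) is positive. Hence $\delta(z')\le B^2\delta(z)$, with equality only if one weight $p_u$ equals 1.

Along a chain, $B^{-2j}\delta(z_j)$ is therefore nonincreasing. It is zero at both ends, so equality holds at every step. Each step is thus an application of a single $F_u$, to a point whose first coordinate lies in $J_u$. The intervals are disjoint, so induction gives $u=u_j$ and $z_j=(x_j,x_j^2)$ for all $j$. In particular $x_T=0$. ∎

### Lemma 5 Full Proof

The set $R_u$ is the hull of four points, one for each corner $z$ of $J_u\times[0,q^6]$. Since $e_u$ is affine in $\eta$, each has the form
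$$(z,\;d_0+\eta d_1+\eta^2d_2),$$
where $z,d_0,d_1,d_2\in\mathbb R^2$ are dyadic and independent of the input. Fix an integer $M$, also independent of the input, such that $Z=[-M,M]^2$ contains all these $d_1,d_2$ and $R\subseteq Z\times Z$.

*Squaring a relation.* View $\mathbb R^6$ as three blocks of size two. Let $C_i$ be the set of points whose $i$th block is zero and whose other blocks lie in $Z$. For a relation $P\subseteq Z\times Z$, let $P^{12}$, $P^{13}$ and $P^-$ consist respectively of the points $(z,z',0)$, $(z,0,z')$ and $(0,-z,z')$ with $(z,z')\in P$. Then
$$\begin{aligned}
P^{13}&=\big(P^{12}+\{(0,-z,z):z\in Z\}\big)\cap C_2,\\
P^{-}&=\big(P^{13}+\{(-z,-z,0):z\in Z\}\big)\cap C_1,\\
(P\circ P)^{13}&=\big(P^{12}+P^-\big)\cap C_2,\\
(P\circ P)^{12}&=\big((P\circ P)^{13}+\{(0,z,-z):z\in Z\}\big)\cap C_3.
\end{aligned}\tag{6}$$
In each line, the intersection forces the two summands to cancel in one block, which gives the identity. The auxiliary sets are hulls of constantly many integer points. So constantly many operations turn $P^{12}$ into $(P\circ P)^{12}$.

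*Building $R$.* Start from $E_0=\{(z,z/B):z\in Z\}$ and put $E_{j+1}=E_j\circ E_j$. Then
$$E_r=\{(z,\eta z):z\in Z\},\qquad E_{r+1}=\{(z,\eta^2z):z\in Z\}.$$
For $d\in Z$ we have
$$\big(E_r^{12}+\{(-d,0,0)\}\big)\cap C_1=\{(0,\eta d,0)\},$$
and $E_{r+1}$ gives $(0,\eta^2d,0)$ in the same way. Sums now give the four points spanning each $R_u^{12}$, and hulls give $R_u^{12}$ itself. A constant-size binary tree of hulls over these sets gives $R^{12}$.

*Running the register.* Squaring $2r$ times gives $(R^T)^{12}$, where $R^T$ is the $T$-fold composition of $R$. The point $z_0$ is dyadic with polynomially many bits, since only a short prefix of the initial register is nonzero. Output
$$(R^T)^{12}+\{(-z_0,0,0)\}.$$
This set contains the origin exactly when a chain exists. ∎

### Theorem 2 Full Proof

Membership is Theorem 1. For hardness, fix a machine for any language in EXPTIME. Lemmas 2–5 give in polynomial time a gadget that has an exact strategy with value 0 if and only if the machine accepts its input.

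Let the turns alternate. The automaton $L$ follows the gadget, using a symbol only when it is played by the owner of the current vertex. After a leaf, it uses four adversary symbols to select a coordinate $i\in\{1,\dots,10\}$, with every coordinate selectable. It then stays in a state labelled $(i,y_i)$, where $y$ is the mark. Take $n$ to be twice the depth of the gadget plus 8.

The automaton $\mathcal H$ requires the system's unused symbols to be 0. An unused adversary symbol acts like an adversary vertex with two equal successors, which changes no set in Lemma 1. Labels beyond the first 20 are unused, which $\lambda=0$ permits.

Suppose the strategy is exact with value 0. Then for every adversary, $i$ and sign $b$, the mark has $y_i=b$ with probability $1/2$. So label $(i,b)$ has probability at most $1/2$.

Conversely, suppose the label constraint holds. Take any adversary in the gadget, and let it always select coordinate $i$. The labels $(i,1)$ and $(i,-1)$ have total probability 1, so each has probability $1/2$. Hence the expected mark is 0 in every coordinate. ∎

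### Theorem 3 Full Proof

Fix an EXPTIME-complete language $\mathcal A\subseteq\{0,1\}^*$. Consider a machine that, on input $1^\nu$, writes the truth table of $\mathcal A\cap\{0,1\}^\nu$ on consecutive cells and then accepts. The reduction above produces a feasible instance $\mathcal C_\nu$.

Take as advice a time at which the table is complete, and its position on the tape. By (3), each bit of the table is determined by $u_j$ for an easily computed $j<T$. So it suffices to compute $u_j$ from $j$.

Let $\sigma$ be improvising. At each history of positive mass inside the gadget, its continuation is exact, by the proof of Lemma 1. At a vertex representing a set of the circuit, its value rescales to a point of that set. We say that $\sigma$ *holds* this point.

In the construction of Lemma 2, fixed sequences of moves lead from each operation to its two operands. We take unused symbols to be 0. If $\sigma$ holds $x$ at an operation, then:

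- at an intersection, it holds $x$ at both operands;
- at a sum, it holds points with sum $x$ at the two operands, both of which have positive mass because (2) forces fair coin tosses;
- at a hull, $x$ is the weighted average of the points held at the operands that $\sigma$ chooses with positive probability.

Raising an exponent adds $\{0\}$, so it leaves the point unchanged.

At the output $\sigma$ holds the origin, so at $(R^T)^{12}$ it holds $(z_0,0,0)$. By (6), if it holds $(z,z'',0)$ at $(P\circ P)^{12}$, then for some $z'$ it holds $(z,z',0)$ and $(z',z'',0)$ at the two occurrences of $P^{12}$.

Let the $2r$ bits of $j$, most significant first, select between these occurrences. This gives a history $h_j$ of positive mass that ends at $R^{12}$. It is independent of $\sigma$ and computable in polynomial time. The pairs held at $h_0,\dots,h_{T-1}$ form a chain.

By Lemma 4, after $h_j$ each choice of $\sigma$ in the tree of hulls is deterministic and leads towards $R_{u_j}^{12}$. A circuit implementing $\sigma$ outputs each of these constantly many choices with probability at least $2/3$. Majority voting recovers $u_j$ with exponentially small error. Fixing the random bits [1] gives polynomial-size circuits for $\mathcal A$. ∎

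### Corollary 1 Full Proof

For hardness, use the gadget itself, with its leaves as sinks. For each coordinate $i$ and sign $b$, take as a target the leaves with $y_i=b$, with threshold $1/2$. Meeting all 20 thresholds is the same as being exact with value 0. Further targets can be given threshold 0.

For membership, unfold the game into a tree of exponential size, whose leaves record the targets visited. Use the linear program of Theorem 1 with only the variables $m$ and $lo_i$, one $i$ for each target. At a chance vertex the mass splits in the given proportions and the values $lo_i$ add. ∎

### Theorem 4 Full Proof

With one label, the label constraint says $\rho=1$. The hard and word constraints say that $m(w)\in[\alpha_1,\beta_1]$ for $w\in I$, and $m(w)=0$ for all other words.

Let $f_h(\mu)$ be the least worst-case mass-weighted cost below $h$, over mass assignments that meet these conditions and have $m(h)=\mu$. Set it to $\infty$ if there is none. At a complete word, $f_w(\mu)=\mathcal K(w)\mu$ on $[\alpha_1,\beta_1]$ or on $\{0\}$, as appropriate. At system and adversary turns respectively,
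$$f_h(\mu)=\min_{\mu_0+\mu_1=\mu}\big(f_{h0}(\mu_0)+f_{h1}(\mu_1)\big),\qquad f_h=\max(f_{h0},f_{h1}).$$
The instance is feasible if and only if $\rho=1$ and $f_\varnothing(1)\le c$. For terminal costs, $f_h$ depends only on $|h|$ and the states of the automata. So there are polynomially many functions to compute.

Let $\Theta$ be the set of state weights. By induction, $f_h$ is finite on a closed interval, possibly empty, where it is convex and piecewise linear with slopes in $\Theta$. Indeed, the first operation adds the left endpoints and merges the pieces in order of slope. The second uses only pieces of its arguments. By convexity there are at most $|\Theta|$ pieces.

It remains to bound the size of the numbers. Let $D$ be the product of the denominators of $\alpha_1$ and $\beta_1$. Let $\Delta=\prod(\theta-\theta')$, over all pairs $\theta>\theta'$ in $\Theta$. We claim that all vertices of the graph of $f_h$ lie in $(D\Delta^{n-|h|})^{-1}\mathbb Z^2$.

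This holds at complete words. At a system turn, vertices are sums of earlier vertices. At an adversary turn, each piece lies on a line with integer slope whose intercept is in the previous lattice. A vertex either has the abscissa of an earlier vertex or is a crossing of two such lines. A crossing requires division by one difference $\theta-\theta'$, which proves the claim. All coordinates are at most $2^n\max(1,\max\Theta)$, so they have polynomially many bits.

The improviser tracks the mass $\mu$, starting from 1. At a system turn it gives each successor the left endpoint of its interval. It distributes the rest among the pieces in order of increasing slope, which attains the minimum above. It then plays $a$ with probability $\mu_a/\mu$. All masses lie in $(D\Delta^n)^{-1}\mathbb Z$, so this takes expected polynomial time.

For weights on transitions, record the accumulated cost in the state of $\mathcal K$. This gives terminal costs on an automaton of pseudopolynomial size. ∎

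### Theorem 5 Full Proof

Choose an integer $b=O(\log(2n/\epsilon))$ so that $\gamma=1+2^{-b}$ satisfies $\gamma^{6n+5}\le1+\epsilon$. An inequality $x\le y$ holds *within $\gamma^j$* if $x\le\gamma^jy$. Write $x\approx_jy$ if both $x\le y$ and $y\le x$ hold within $\gamma^j$.

*Discarding unlikely moves.* Choose a power of two $p<1/2$ with $(1-p)^{-n}\le\gamma$. If $\lambda>0$, also require $1-np/\lambda\ge1/\gamma$, and $p\le\alpha_i\lambda$ for each positive $\alpha_i$. We can take $\log(1/p)=O(|\mathcal C|+b)$.

Suppose $\sigma$ is improvising. Obtain $\sigma'$ as follows: wherever a symbol has probability below $p$, always play the other. Then $m'(w)\le\gamma m(w)$ for every word. Also $m'(w)\ge m(w)$ unless $w$ uses a discarded move.

Against any adversary, the words using a discarded move have total probability at most $np$. So if $\lambda>0$, then $P'_\tau(I_i)\approx_1P_\tau(I_i)$. If $\alpha_i>0$, every $w\in I_i$ has $m(w)\ge\alpha_i\lambda\ge p$, so it uses no discarded move. If $\lambda=0$, then (F4) and the lower bound in (F3) are trivial by hypothesis.

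In all cases $\sigma'$ satisfies (F1), and satisfies (F2)–(F4) within $\gamma^2$. Every nonzero entry of its profile lies in $[p^n,W]$, where $W$ is 1 plus $n+1$ times the largest weight.

*Certificates.* Let $G$ consist of 0 and the numbers in $[p^n,W]$ of the form $j2^e$, with $j,e$ integers and $2^b\le j<2^{b+1}$. Then $|G|=\mathrm{poly}(|\mathcal C|,1/\epsilon)$, and each element has $\mathrm{poly}(|\mathcal C|,\log(1/\epsilon))$ bits.

A *certificate* assigns a vector in $G^{4k+2}$ to each history so that:

- $m=1$ and $lo^\circ=hi^\circ=0$ at $\varnothing$;
- the two sides of every other profile equation are related by $\approx_1$;
- (F1) holds, and (F2)–(F4) hold within $\gamma^3$.

Round the profile of $\sigma'$ down to $G$. Each side of each equation or condition is built from sums, nonnegative multiples, minima and maxima. Rounding therefore never raises it, and lowers it by a factor of at most $\gamma$. So every feasible instance has a certificate.

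*From certificates to strategies.* Write $\hat m$ for the masses of a certificate. Play $a$ at $h$ with probability $\hat m(ha)/(\hat m(h0)+\hat m(h1))$, choosing arbitrarily if the denominator is zero.

Forward induction gives $m(h)\approx_{|h|}\hat m(h)$ for the true masses. Backward induction then relates the true $lo$, $hi$ and $\kappa$ to the certificate by $\approx_{2n+1}$. A second forward induction relates $lo^\circ$ and $hi^\circ$ by $\approx_{3n+1}$.

These relations preserve zeros, so (F1) holds exactly. Conditions (F2)–(F4) hold within $\gamma^{3+2(3n+1)}\le1+\epsilon$. As in Theorem 1, the strategy is $\epsilon$-improvising.

*Finding a certificate.* The requirements at $h$ involve only the vectors at $h$, $h0$ and $h1$. They depend on $h$ only through $|h|$ and the states of the three automata. Consider triples of a time, a tuple of states and a vector.

At time $n$, call a triple *good* if it meets the requirements on complete words. At an earlier time, call it good if some two vectors meet the local requirements with it and form good triples at the two successors. A certificate exists exactly when some good initial triple meets the requirements at $\varnothing$.

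Dynamic programming finds all good triples, with a witnessing pair for each, in time $\mathrm{poly}(|\mathcal C|,\log(1/\epsilon))\,|G|^{O(k)}$. If there is no certificate, we report infeasibility. Otherwise the improviser follows the stored pairs along the history.

Goodness can also be decided by guessing a pair of vectors and universally choosing a successor. This takes alternating time $\mathrm{poly}(|\mathcal C|,\log(1/\epsilon))$, and alternating polynomial time equals polynomial space [4]. In this version, the improviser recomputes the lexicographically first witnessing pair at each step. ∎
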